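# Efficient drift estimation for semilinear SPDEs from finitely many Fourier modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the diffusivity of a semilinear SPDE from its first $N$ Fourier modes, observed on a fixed time interval. For such data, Pasemann and Stannat proved a central limit theorem when the order of the nonlinearity is below a dimension-dependent threshold. This threshold excludes the Burgers, Navier–Stokes and Cahn–Hilliard equations, and reaction–diffusion equations in dimension two or more. We remove it. For every sufficiently smooth nonlinearity of lower order than the linear part, we construct an $N$-mode estimator with the same limit law as in the linear case. We also prove local asymptotic normality, which shows that the rate and the variance are optimal. Finally, we double the known convergence exponent of the usual Galerkin estimator, up to the optimal rate, and prove the periodic case of a conjecture of Cialenco and Glatt-Holtz.

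## 1. Setting and results

### 1.1 The model

Let $A$ be a self-adjoint operator on a real Hilbert space $H$, with orthonormal eigenbasis $(e_k)$ and eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Assume $\lambda_k/(\Lambda k^\beta)\to1$ for some $\Lambda,\beta>0$. Let $H^p$, $p\in\mathbb R$, be the Hilbert scale with norms $|u|_p=|A^pu|$. Consider

$$dX_t=(-\theta AX_t+F(t,X_t))\,dt+A^{-\gamma}dW_t,\qquad 0\le t\le T. \tag{1}$$

Here $W$ is a cylindrical Wiener process for a filtration $(\mathcal F_t)$, and $X_0$ is $\mathcal F_0$-measurable. We know $A$, $F$ and $\gamma\in\mathbb R$, and we want to estimate $\theta>0$.

Let $P$ be the projection onto $\operatorname{span}(e_1,\dots,e_N)$, and let $Q=I-P$. **The data are $(PX_t)_{t\le T}$**, and $N\to\infty$. Put

$$\lambda=\lambda_N,\qquad \delta=N^{-(\beta+1)/2},\qquad \mu=\tfrac12(1+\beta^{-1}),\qquad s=\gamma+1-\mu .$$

Thus $\delta$ is of order $\lambda^{-\mu}$. The solution $Z$ of (1) with $F=0$ and $X_0=0$ takes values in $H^p$ exactly for $p<s$. In the notation of [PS], our $A$ is $-A$ and $s=\rho^*+\frac12$.

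Fix $\alpha>\gamma-\mu/2$, and put $\nu=1+\alpha-s>\mu/2$. With $J=\int_0^T|PX_t|_{1+\alpha}^2\,dt$, define

$$\hat\theta^{\rm full}=\frac1J\left(-\int_0^T\langle A^{1+2\alpha}PX_t,dPX_t\rangle+\int_0^T\langle A^{1+2\alpha}PX_t,F(t,X_t)\rangle\,dt\right).$$

The Galerkin estimator $\hat\theta^{\rm part}$ is obtained by replacing $F(t,X_t)$ by $F(t,PX_t)$. We are interested in the limit law

$$\delta^{-1}(\hat\theta-\theta)\Rightarrow\mathcal N(0,V_\alpha),\qquad V_\alpha=\frac{2\theta\,(\beta(2\alpha-2\gamma+1)+1)^2}{T\Lambda\,(\beta(4\alpha-4\gamma+1)+1)}. \tag{2}$$

The formula in [PS] has $\Lambda^{2\alpha-2\gamma+1}$ in place of $\Lambda$. The two agree for $\alpha=\gamma$, and we compute the constant in Lemma 6.

### 1.2 Previous results

The spectral method was developed for linear equations; see [HR, LR]. Cialenco and Glatt-Holtz [CG] proved asymptotic normality of $\hat\theta^{\rm full}$ for the 2D Navier–Stokes equations. Pasemann and Stannat [PS] extended this to general semilinear equations.

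However, $\hat\theta^{\rm full}$ is not a function of the data. It needs the whole solution, which already determines $\theta$ exactly. For estimators based on $PX$, the main theorem of [PS] says the following. If $F$ loses $1-\eta$ powers of $A$, then asymptotic normality holds when

$$\eta>\mu .$$

Otherwise the error is $O_P(N^{-\beta\eta+\varepsilon})$ for every $\varepsilon>0$. For Navier–Stokes, where $\eta=\frac12$ and $\mu=1$, it is conjectured in [CG] that $\hat\theta^{\rm part}$ nevertheless has the same limit law as $\hat\theta^{\rm full}$.

To my knowledge, these remain the best results for nonlinear equations and these data. The same threshold appears in [PFABS], where $F$ may contain unknown parameters. For the primitive equations, [CHL] proves asymptotic normality for full-path estimators and consistency for their $N$-mode versions. The results of [ACP, JP] on local measurements and of [COT] on power variations concern other observation schemes.

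### 1.3 New results

Write $F\in\mathcal C^m(r,q)$ if the Fréchet derivatives of $F(t,\cdot):H^r\to H^q$ of orders $0,\dots,m$ exist, are jointly continuous on $[0,T]\times H^r$, and are bounded on bounded sets.

**Assumption (H).** There are $\kappa\in(0,\frac12]$ and an integer $m>\mu/\kappa$ such that
$$F\in\mathcal C^m(r,q),\qquad r=s-\kappa,\quad q=s-1+\kappa .$$
For every $\theta>0$, equation (1) has a mild solution with paths in $C([0,T];H^r)$.

A continuous polynomial map belongs to $\mathcal C^m$ for every $m$. For such $F$, any $\kappa>0$ is enough, however small.

**Theorem 1 (no threshold).** *Assume (H). The estimator $\hat\theta^*$ defined in Section 3 is a function of $PX$, uses no knowledge of $QX_0$, and satisfies*
$$\hat\theta^*-\hat\theta^{\rm full}=o_P(\delta).$$
*It has the limit law (2).*

**Theorem 2 (optimality).** *Assume (H), and suppose that the law of $X_0$ does not depend on $\theta$. Let $\mathbb P^N_\theta$ be the law of $PX$. Take $\alpha=\gamma$ and put $V=V_\gamma=2\theta(\beta+1)/(T\Lambda)$. Whenever $h_N\to h\in\mathbb R$, under $\mathbb P_\theta^N$,*

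$$\log\frac{d\mathbb P^N_{\theta+h_N\delta}}{d\mathbb P^N_\theta}=h\Delta_N-\frac{h^2}{2V}+o_P(1),\qquad \Delta_N=\frac{\hat\theta^*-\theta}{V\delta}\Rightarrow\mathcal N(0,V^{-1}).$$

*Consequently, for all estimators $T_N=T_N(PX)$ and every bounded, continuous, nondecreasing loss $w:[0,\infty)\to[0,\infty)$,*

$$\lim_{c\to\infty}\liminf_{N\to\infty}\sup_{|h|\le c}\mathbb E_{\theta+h\delta}\,w\big(\delta^{-1}|T_N-\theta-h\delta|\big)\ge \mathbb E\,w\big(|\mathcal N(0,V)|\big).$$

*Equality holds for $T_N=\hat\theta^*$.*

The next theorem improves the result of [PS] for the uncorrected estimator.

**Theorem 3 (Galerkin estimator).** *Let $0<\eta\le1$ and $r\le s-\eta$. Suppose that $F\in\mathcal C^2(p,p-1+\eta)$ for all $p\in[r,s)$. Let $X$ be a mild solution with paths in $C([0,T];H^r)$ and $X_0\in H^s\cap H^{s+\eta-1/2}$.*

*(a) For every $\varepsilon>0$,*
$$\hat\theta^{\rm part}-\hat\theta^{\rm full}=O_P(\lambda^{-2\eta+\varepsilon})+o_P(\delta).$$

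*(b) If $r<s-\eta$ and the equation is polynomial on a torus, as defined below, then this holds for some $\varepsilon<0$.*

*Hence $\hat\theta^{\rm part}$ satisfies (2) if $2\eta>\mu$, and in case (b) also if $2\eta=\mu$.*

Differentiability of $F$ is not among the abstract hypotheses of [PS], although all the concrete equations treated there are polynomial. Some extra hypothesis is necessary: under growth conditions alone, the exponent $\beta\eta$ of [PS] cannot be improved.

**Proposition 4.** *Let $s>\frac12$, $0<\eta<\mu$ and $X_0=0$. There is a measurable $F$ with $|F(u)|_{p-1+\eta}\le|u|_p$ for all $p$, for which (1) is well posed and Assumption 2 of [PS] holds, with the following property. No estimator $T_N(PX)$ satisfies $N^{\beta\eta}(T_N-\theta)\to0$ in probability for every $\theta\in[1,2]$.*

I do not claim that the number of derivatives in (H) is minimal.

### 1.4 Examples

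Call (1) *polynomial on a torus* if:

- $H$ is a closed space of mean-zero vector fields in $L^2(\mathbb T^n)$, spanned by eigenfunctions of $\Delta$;
- $A=(-\Delta)^{d/2}$ and $\beta=d/n$;
- $F(u)=\mathcal Df(u)$, where $f$ is a polynomial and $\mathcal D$ is a Fourier multiplier of order $d(1-\eta)$ with $0<\eta\le1$. The multiplier may include the mean-zero or Leray projection.

The Sobolev space $W^{dp,2}(\mathbb T^n)$ is an algebra for $p>n/(2d)$. For these $p$, we have $F\in\mathcal C^m(p,p-1+\eta)$ for all $m$. Suppose that the initial value is sufficiently regular and the solution does not blow up. Then Theorems 1 and 2 apply if $\gamma>n/d-\frac12$, and Theorem 3 applies if $\gamma>n/d-\frac12+\eta$.

| Equation | $(d,\eta)$ | $N$-mode rate from [PS] | Optimal rate, attained by $\hat\theta^*$ | (2) for $\hat\theta^{\rm part}$ |
|---|---|---|---|---|
| Reaction–diffusion, $n\ge2$ | $(2,1)$ | $N^{2/n-\varepsilon}$ | $N^{1/2+1/n}$ | $n\le6$ |
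| Burgers, $n=1$ | $(2,\frac12)$ | $N^{1-\varepsilon}$ | $N^{3/2}$ | yes |
| Navier–Stokes, $n=2$ | $(2,\frac12)$ | $N^{1/2-\varepsilon}$ | $N$ | yes |
| Cahn–Hilliard, $n\le3$ | $(4,\frac12)$ | $N^{2/n-\varepsilon}$ | $N^{1/2+2/n}$ | yes |

By odd reflection, this includes Dirichlet conditions for Burgers on an interval and for Allen–Cahn on a cube of any dimension.

**The conjecture of [CG].** Consider the periodic 2D Navier–Stokes equations with $\gamma>1$ and $\alpha>\gamma-\frac12$, which is the range in [CG]. Here $s=\gamma$; let $X_0\in H^\gamma$. The strong solution is continuous in $H^{1/2}$, and $F$ is a bounded quadratic map $H^{1/2}\to H^{-\varepsilon}$ for every $\varepsilon>0$. The mild formula therefore gives continuity in $H^r$ for every $r<1$. Theorem 3(b) applies with $\frac12<r<\min(1,\gamma-\frac12)$ and $2\eta=\mu=1$. This proves the conjecture in the periodic case.

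For no-slip conditions, [CG] assumes $1<\gamma<\frac54$ and shows that $F:H^1\to H^q$ is a bounded quadratic map for $q<\frac14$. The condition on $F$ in (H) then holds for small $\kappa$, so Theorem 1 gives the conjectured limit law for $\hat\theta^*$. The no-slip conjecture for $\hat\theta^{\rm part}$ itself is not settled here.

### 1.5 Method

The unobserved modes are too large to be ignored. But their effect on a Lipschitz functional of the path, conditionally on the low-mode noise, fluctuates by only $o(\delta)$. So it suffices to remove the conditional mean of this effect. That mean is again a smooth functional of the path, and it is smaller by a power of $\lambda$. We can therefore iterate.

Iterated bootstrap bias correction goes back to Hall and Martin [HM]. I take its combination with Gaussian concentration from Koltchinskii and Zhilova [KZ]. The additional ingredients here are resampling only the high-mode noise, and staggering the resampling times so that the unobserved initial state is forgotten. The splitting $X=Z+(X-Z)$ is used as in [CG, PS]. The proof of Theorem 2 passes through a larger experiment, in the spirit of Le Cam and Yang [LY].

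## 2. Preliminaries

In this section $F\in\mathcal C^m(r,q)$ with $m\ge1$, $r<s$ and $0\le r-q<1$.

Let $E_a=C([a,T];H^r)$. For a path $v$ on $[a,T]$, write

$$\|v\|_p=\sup_t|v_t|_p,\qquad \|v\|=\|v\|_r,\qquad \|v\|_{2,p}^2=\int_a^T|v_t|_p^2\,dt .$$

We write $F(v)$ for the path $t\mapsto F(t,v_t)$. Put

$$S_\vartheta(t)=e^{-\vartheta tA},\qquad (\mathcal I_\vartheta f)_t=\int_a^tS_\vartheta(t-t')f_{t'}\,dt' .$$

The starting time $a$ will be clear from the context. Constants do not depend on $N$ or $a$, and they are uniform for $\vartheta$ in compact subsets of $(0,\infty)$. For $i,p\ge0$, the spectral theorem gives

$$\|A^p\partial_\vartheta^iS_\vartheta(t)\|_{\rm op}\le Ct^{-p},\qquad \|QA^p\partial_\vartheta^iS_\vartheta(t)\|_{\rm op}\le Ct^{-p}e^{-c\lambda t}. \tag{3}$$

### Truncation

Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. For $L\in\mathbb N$, let
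$$F_L(t,u)=\chi(|u|_r^2/L^2)\,F(t,u).$$
This map vanishes for $|u|_r\ge2L$, and its derivatives of orders $0,\dots,m$ are bounded. Constants may depend on $L$.

**Lemma 5.** *For $v\in E_a$, the equation $y=v+\mathcal I_\vartheta F_L(y)$ has a unique solution $y=\Gamma(\vartheta,v)\in E_a$. The map $\Gamma$ is $C^m$. Its derivatives of orders $1,\dots,m$ are bounded, and so is $\Gamma(\vartheta,v)-v$. Moreover, $\Gamma(\vartheta,\cdot)$ is Lipschitz for both $\|\cdot\|$ and $\|\cdot\|_{2,r}$. The same holds with $PF_L$ or $QF_L$ in place of $F_L$.*

*Proof.* By (3), the map $(\vartheta,y)\mapsto\mathcal I_\vartheta F_L(y)$ is bounded and $C^m$, with bounded derivatives. Insert a weight $e^{-\omega t}$ in the two norms. By Young's inequality, the Lipschitz constant in $y$ for either weighted norm is at most
$$C\int_0^\infty t^{q-r}e^{-\omega t}\,dt,$$
which is at most $\frac12$ for large $\omega$. This gives existence, uniqueness and the Lipschitz bounds.

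The implicit function theorem shows that $\Gamma$ is $C^m$. Each derivative is obtained by applying the uniformly bounded operator $(I-\mathcal I_\vartheta DF_L(y))^{-1}$ to an expression in lower-order derivatives. So it is bounded, by induction. ∎

In particular, (1) with $F_L$ in place of $F$ has the unique solution $\Gamma(\theta,S_\theta X_0+Z)$. By uniqueness up to the exit time from the ball of radius $L$, this solution coincides with $X$ whenever either path has norm less than $L$.

### The high-mode noise

Let $Z^a(\vartheta)_t=\int_a^tS_\vartheta(t-t')A^{-\gamma}dW_{t'}$. For $p<s$, this process is continuous in $H^p$ by the factorization method [PS, §4.1]. By Fernique's theorem and a time shift, all moments of $\|Z^a(1)\|_p$ are bounded uniformly in $a$.

We use the version
$$Z^a(\vartheta)=Z^a(1)-(\vartheta-1)\,\mathcal I_\vartheta AZ^a(1).$$
Given $0<\kappa'<s-r$, choose $p$ with $r<p<s-\kappa'$. By (3), $\mathcal I_\vartheta A$ is a smooth family of bounded operators from $C([a,T];H^p)$ to $E_a$. Hence $Z^a(\vartheta)$ is smooth in $\vartheta$, and

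$$\|\partial_\vartheta^iQZ^a(\vartheta)\|\le C_i\lambda^{-\kappa'}\,\Xi\quad(i\ge0),\qquad \Xi=\|Z^a(1)\|_{p+\kappa'}. \tag{4}$$

Fluctuations will be measured in the norm
$$\|h\|_*=\|h\|_{2,r}+\lambda^{-1/2}\|h\| .$$
The Cameron–Martin space of $QZ^a(\theta)$ consists of the paths $h=\mathcal I_\theta A^{-\gamma}\varphi$ with $\varphi\in L^2(a,T;QH)$. The Cameron–Martin norm of $h$ is $\|\varphi\|_{2,0}$. Applying Young's inequality and Cauchy–Schwarz to each mode gives

$$\|h\|_{2,r}\le\theta^{-1}\lambda^{r-\gamma-1}\|\varphi\|_{2,0},\qquad \|h\|\le(2\theta)^{-1/2}\lambda^{r-\gamma-1/2}\|\varphi\|_{2,0}.$$

The Gaussian Poincaré inequality [B, Chapter 5] says that a function which is $\sigma$-Lipschitz along the Cameron–Martin space has variance at most $\sigma^2$. Since $r-\gamma-1=-\mu-(s-r)$, every $\Phi:E_a\to\mathbb R$ that is $1$-Lipschitz for $\|\cdot\|_*$ satisfies

$$\operatorname{Var}\Phi(QZ^a(\theta))\le C\lambda^{-2\mu-2(s-r)}. \tag{5}$$

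The right side is $o(\delta^2)$ for every $r<s$.

### The full estimator

Define $J^a$ and $\hat\theta^{{\rm full},a}$ by integrating over $[a,T]$ instead of $[0,T]$. The next lemma is essentially contained in [CG, PS].

**Lemma 6.** *Suppose that $X-Z\in L^2(0,T;H^s)$ almost surely, and let $a=a(N)\to0$. Then:*

- *$\lambda^{-2\nu}J^a$ converges in probability to a positive constant;*
- *$\hat\theta^{{\rm full},a}-\hat\theta^{\rm full}=o_P(\delta)$, and $\hat\theta^{\rm full}$ satisfies (2);*
- *for $\alpha=\gamma$, we have $\delta^2J\to1/V_\gamma$ in probability.*

*Proof.* The modes $z_k$ of $Z$ are independent Ornstein–Uhlenbeck processes. For fixed $t>0$, [PS, Lemma 4.1] gives
$$\mathbb E\int_0^tz_k^2\sim\frac{t\lambda_k^{-2\gamma-1}}{2\theta},\qquad \operatorname{Var}\int_0^tz_k^2\le C\lambda_k^{-4\gamma-3}.$$
For $p>s$, summation and Chebyshev's inequality yield

$$\lambda^{-2(p-s)}\int_0^t|PZ_{t'}|_p^2\,dt'\ \xrightarrow{P}\ \frac{t\,\Lambda^{-1/\beta}}{4\theta\beta(p-s)}. \tag{6}$$

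By dominated convergence, $\|P(X-Z)\|_{2,p}=o(\lambda^{p-s})$. So (6) also holds for $X$.

By (1),
$$\hat\theta^{{\rm full},a}-\theta=-\frac1{J^a}\int_a^T\langle A^{1+2\alpha-\gamma}PX_t,dW_t\rangle. \tag{7}$$
Apply (6) to the denominator, where $p-s=\nu$, and to the quadratic variation of the numerator, where $p-s=2\nu-\mu>0$. The limit in (6) is proportional to $t$, so the interval $[0,a(N)]$ contributes negligibly to both.

The martingale central limit theorem now shows that $\lambda^\mu(\hat\theta^{\rm full}-\theta)$ is asymptotically centred normal, with variance $4\theta\beta\Lambda^{1/\beta}\nu^2/(T(2\nu-\mu))$. Since $\lambda^{2\mu}\delta^2\to\Lambda^{1+1/\beta}$, all the claims follow. ∎

The hypothesis of Lemma 6 holds under (H). Indeed, $S_\theta X_0\in L^2(0,T;H^{r+1/2})$ with $r+\frac12\ge s$, and $\mathcal I_\theta F(X)$ is bounded in $H^s$ by (3).

## 3. The estimator

Assume (H). Put $\tau=\lambda^{-1/2}$ and $a_j=(m-j)\tau$ for $0\le j\le m$. Let $N$ be so large that $a_0<T$.

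For fixed $L$, we define deterministic functions $g_j:(0,\infty)\times E_{a_j}\to\mathbb R$. When $g_j$ is applied to a longer path, that path is first restricted to $[a_j,T]$. Start with

$$g_0(\vartheta,x)=\lambda^{-2\nu}\int_{a_0}^T\langle A^{1+2\alpha}Px_t,F_L(t,x_t)\rangle\,dt,$$

which does not depend on $\vartheta$. Given $g_j$ with $j<m$, take $a=a_{j+1}$. For $x,z\in E_a$, set

$$R(\vartheta,x,z)=\Gamma\big(\vartheta,\ Px-\mathcal I_\vartheta PF_L(x)+S_\vartheta(\cdot-a)Qx_a+z\big). \tag{8}$$

Let $\tilde Z^a$ be an independent copy of $Z^a$, with expectation $\tilde{\mathbb E}$, and define

$$g_{j+1}(\vartheta,x)=\tilde{\mathbb E}\big[g_j(\vartheta,y)-g_j(\vartheta,Py)\big],\qquad y=R\big(\vartheta,x,Q\tilde Z^a(\vartheta)\big). \tag{9}$$

The path $y$ starts from $x_a$. It is driven by the low-mode noise that would have produced $x$, and by fresh high-mode noise.

Now take $L=\lceil\|PX\|\rceil+1$ and put

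$$\Psi(\vartheta)=\frac1{J^{a_0}}\Big(-\int_{a_0}^T\langle A^{1+2\alpha}PX_t,dPX_t\rangle+\lambda^{2\nu}\sum_{j=0}^{m-1}g_j(\vartheta,PX)\Big).$$

Set $\vartheta_0=1$ and $\vartheta_{i+1}=\Psi(\vartheta_i)$, and define

$$\hat\theta^*=\vartheta_m .$$

If some iterate is not positive, put $\hat\theta^*=1$ instead. The estimator depends on the solution only through $PX$.

## 4. Proof of Theorem 1

As $N\to\infty$, $\|PX\|$ increases to $\|X\|$. So the data-dependent truncation level eventually equals $\lceil\|X\|\rceil+1$. On the event that this number is $L$, the solution $X$ coincides with that of the truncated equation, and $F(X)=F_L(X)$. These events form a countable partition. It therefore suffices to prove the theorem for fixed $L$, with $F=F_L$.

Fix $\kappa'<\kappa$ with $m\kappa'>\mu$.

**Lemma 7 (the corrections decrease).** *For $0\le j\le m$, the function $g_j$ is $C^{m-j}$ in $(\vartheta,x)$. There is $\ell$, independent of $N$, such that*
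$$\|D^ig_j(\vartheta,x)\|\le C\lambda^{-j\kappa'}(1+\|x\|)^\ell,\qquad 0\le i\le m-j .$$

*Proof.* Since $1+2\alpha-r-q=2\nu>0$,
$$\lambda^{-2\nu}|\langle A^{1+2\alpha}Pu,v\rangle|\le|u|_r|v|_q .$$
Recall that $F_L$ vanishes outside a ball. Hence the map
$$u\mapsto\lambda^{-2\nu}\langle A^{1+2\alpha}Pu,F_L(t,u)\rangle \tag{10}$$
has derivatives of orders $0,\dots,m$ on $H^r$ that are bounded uniformly in $N$ and $t$. This proves the case $j=0$.

Assume the claim for some $j<m$. Let $a=a_{j+1}$, let $y$ be as in (9), and let $\tilde\Xi$ be the variable in (4) for $\tilde Z^a$. The exponent $\ell$ may increase from line to line. By (3), (4) and Lemma 5, the map $(\vartheta,x)\mapsto y\in E_a$ is $C^m$, and its derivatives of orders $0,\dots,m$ are bounded by $C(1+\|x\|+\tilde\Xi)^\ell$.

The high modes of $y$ satisfy
$$Qy=S_\vartheta(\cdot-a)Qx_a+Q\tilde Z^a(\vartheta)+Q\mathcal I_\vartheta F_L(y).$$
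We bound the three terms and their derivatives on the shorter interval $[a_j,T]=[a+\tau,T]$.

- By (3), the first carries a factor $e^{-c\lambda\tau}=e^{-c\sqrt\lambda}$.
- By (4), the second carries a factor $\lambda^{-\kappa'}$.
- By (3), the third carries a factor $\int_0^\infty t^{2\kappa-1}e^{-c\lambda t}dt\le C\lambda^{-2\kappa}$.

So, as a map into $E_{a_j}$,
$$\|D^i(Qy)\|\le C\lambda^{-\kappa'}(1+\|x\|+\tilde\Xi)^\ell,\qquad 0\le i\le m. \tag{11}$$

Since $g_j$ depends only on the path on $[a_j,T]$, we can use (11) in the identity
$$g_j(\vartheta,y)-g_j(\vartheta,Py)=\int_0^1D_xg_j(\vartheta,Py+\sigma Qy)[Qy]\,d\sigma .$$
Differentiate it $i\le m-j-1$ times in $(\vartheta,x)$. Every resulting term contains a derivative of $g_j$ of order at most $m-j$ and a factor bounded by (11). The other factors are derivatives of $(\vartheta,Py+\sigma Qy)$. So every term is bounded by
$$C\lambda^{-(j+1)\kappa'}(1+\|x\|+\tilde\Xi)^\ell .$$
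All moments of $\tilde\Xi$ are uniformly bounded. We may therefore differentiate under $\tilde{\mathbb E}$, and the claim for $j+1$ follows. ∎

**Lemma 8 (Lipschitz bounds).** *The maps $R(\theta,\cdot,\cdot)$ and $g_j(\theta,\cdot)$ are Lipschitz for $\|\cdot\|_*$, uniformly in $N$.*

*Proof.* The maps $\Gamma(\theta,\cdot)$ and $x\mapsto Px-\mathcal I_\theta PF_L(x)$ are Lipschitz for both $\|\cdot\|$ and $\|\cdot\|_{2,r}$, hence for $\|\cdot\|_*$. Also,
$$\|S_\theta(\cdot-a)Qh_a\|_*\le C\lambda^{-1/2}|h_a|_r\le C\|h\|_* .$$
This proves the claim for $R$. The map (10) is uniformly Lipschitz, so $g_0$ is Lipschitz for $\|\cdot\|_{2,r}$. The claim for $g_j$ follows from (9) by induction. ∎

**Lemma 9 (the fluctuations are negligible).** *For $0\le j<m$,*
$$\mathbb E\,\big|g_j(\theta,X)-g_j(\theta,PX)-g_{j+1}(\theta,X)\big|^2\le C\lambda^{-2\mu-2\kappa}.$$

*Proof.* Let $a=a_{j+1}$, and let $\mathcal G$ be the $\sigma$-field generated by $\mathcal F_a$ and the whole path $PW$. The path
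$$v=S_\theta(\cdot-a)X_a+PZ^a(\theta)$$
is $\mathcal G$-measurable, while $QZ^a(\theta)$ is independent of $\mathcal G$. The mild formula on $[a,T]$ gives

$$X=\Gamma\big(\theta,v+QZ^a(\theta)\big),\qquad PX-\mathcal I_\theta PF_L(X)+S_\theta(\cdot-a)QX_a=v .$$

By the second identity, $R(\theta,X,z)=\Gamma(\theta,v+z)$. Define the $\mathcal G$-measurable random function
$$\Phi(z)=g_j\big(\theta,\Gamma(\theta,v+z)\big)-g_j\big(\theta,P\Gamma(\theta,v+z)\big).$$
Then
$$g_j(\theta,X)-g_j(\theta,PX)=\Phi(QZ^a(\theta)),\qquad g_{j+1}(\theta,X)=\mathbb E\big[\Phi(QZ^a(\theta))\mid\mathcal G\big].$$
By Lemma 8, $\Phi$ is Lipschitz for $\|\cdot\|_*$ with a deterministic constant. Apply (5) conditionally on $\mathcal G$, with $s-r=\kappa$. ∎

**End of the proof.** Sum the differences in Lemma 9 over $j$, and bound $g_m(\theta,X)$ by Lemma 7. This gives

$$g_0(\theta,X)-\sum_{j=0}^{m-1}g_j(\theta,PX)=O_P\big(\lambda^{-m\kappa'}+\lambda^{-\mu-\kappa}\big).$$

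Write $\bar\theta=\hat\theta^{{\rm full},a_0}$. The left side equals $\lambda^{-2\nu}J^{a_0}(\bar\theta-\Psi(\theta))$. By Lemma 6,

$$\Psi(\theta)-\bar\theta=O_P\big(\lambda^{-m\kappa'}+\lambda^{-\mu-\kappa}\big),\qquad \bar\theta-\theta=O_P(\lambda^{-\mu}). \tag{12}$$

Fix a compact interval in $(0,\infty)$ that contains $1$ and $\theta$ in its interior. Since $g_0$ does not depend on $\vartheta$, Lemma 7 gives $\sup|\Psi'|=O_P(\lambda^{-\kappa'})$ on this interval. When $\vartheta_i$ lies in it,

$$|\vartheta_{i+1}-\bar\theta|\le O_P(\lambda^{-\kappa'})\big(|\vartheta_i-\bar\theta|+|\bar\theta-\theta|\big)+|\Psi(\theta)-\bar\theta| .$$

By (12) and induction, the iterates stay in the interval with probability tending to one, and
$$\vartheta_i-\bar\theta=O_P\big(\lambda^{-i\kappa'}+\lambda^{-\mu-\kappa'}\big),\qquad 0\le i\le m.$$
Since $m\kappa'>\mu$, we obtain $\hat\theta^*-\bar\theta=o_P(\delta)$. Lemma 6 completes the proof. ∎

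## 5. Proof of Theorem 2

Let $\theta'=\theta+h_N\delta$. All integral operators in this section start at $a=0$.

**Step 1: the truncated equation.** In this step $F=F_L$. We construct a change of measure under which $PX$ has the law corresponding to $\theta'$.

Let $Y'$ solve the high-mode equation with parameter $\theta'$ and input $PX$:
$$Y'=S_{\theta'}QX_0+QZ^0(\theta')+\mathcal I_{\theta'}QF_L(PX+Y').$$
Put $X'=PX+Y'$. By Lemma 5, this process exists and is adapted, and it equals $X$ when $\theta'=\theta$. By (3), (4) and Lemma 5, $\|X'-X\|=O_P(\delta)$.

Define the $PH$-valued process
$$\varphi=-(\theta'-\theta)A^{1+\gamma}PX+A^\gamma P\big(F_L(X')-F_L(X)\big),$$
and put $W'=W-\int_0^\cdot\varphi_t\,dt$. Then $QW'=QW$, and
$$dPX=\big(-\theta'APX+PF_L(X')\big)dt+A^{-\gamma}P\,dW'.$$
Thus $X'$ solves (1) with parameter $\theta'$ and noise $W'$.

Let
$$\mathcal E_N=\exp\Big(\int_0^T\langle\varphi_t,dW_t\rangle-\frac12\int_0^T|\varphi_t|^2dt\Big).$$
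Since $F_L$ is bounded, $|\varphi_t|\le C_N(1+|X_0|_r+|PZ_t|)$. The process $PZ$ is Gaussian and independent of $\mathcal F_0$. So Novikov's condition holds, conditionally on $\mathcal F_0$, on all sufficiently short time intervals. Hence $\mathbb E[\mathcal E_N\mid\mathcal F_0]=1$.

By Girsanov's theorem, $W'$ is a cylindrical Wiener process under $\mathcal E_N\,d\mathbb P$, and the law of $X_0$ is unchanged. By uniqueness, under this measure $PX=PX'$ has the law of the data in the truncated model with parameter $\theta'$.

Since $\gamma-q=\mu-\kappa>0$,
$$\big\|A^\gamma P(F_L(X')-F_L(X))\big\|_{2,0}\le C\lambda^{\mu-\kappa}\|X'-X\|=O_P(\lambda^{-\kappa}).$$
This part of $\varphi$ is therefore negligible in both integrals defining $\mathcal E_N$. By (7) and $\delta^2J\to1/V$,

$$\log\mathcal E_N=h\,\frac{\hat\theta^{\rm full}-\theta}{V\delta}-\frac{h^2}{2V}+o_P(1). \tag{13}$$

In particular, $\mathcal E_N\Rightarrow U$, where $U$ is lognormal with mean one. For every $M>0$,

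$$\mathbb E(\mathcal E_N-M)^+=1-\mathbb E(\mathcal E_N\wedge M)\to\mathbb E(U-M)^+. \tag{14}$$

**Step 2: the original equation.** Let $X$ now solve (1) with the original $F$. Let $\bar X$ solve the truncated equation with the same $X_0$ and $W$, and construct $\mathcal E_N$ from $\bar X$. Put
$$p_L=\mathbb P(\|X\|\ge L),\qquad U_N=\exp\big(h\Delta_N-h^2/(2V)\big).$$
The variable $U_N$ is a function of $PX$. On $\{\|X\|<L\}$ we have $\bar X=X$, and $\mathcal E_N-U_N\to0$ in probability on this event, by (13) and Theorem 1.

The truncated solution is almost surely continuous in the parameter, as an element of $E_0$. So the probability that its norm is at least $L$ at parameter $\theta'$ has upper limit at most $p_L$. Outside this event, the truncated and original solutions at $\theta'$ agree.

We now compare, in turn, the four quantities
$$\int f\,d\mathbb P^N_{\theta'},\qquad \mathbb E[f(P\bar X)\mathcal E_N],\qquad \mathbb E[f(P\bar X)(\mathcal E_N\wedge M)],\qquad \mathbb E[f(PX)(U_N\wedge M)].$$
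Using the preceding observations and (14), we get

$$\limsup_N\sup_{|f|\le1}\Big|\int f\,d\mathbb P^N_{\theta'}-\mathbb E[f(PX)(U_N\wedge M)]\Big|\le2p_L+\mathbb E(U-M)^++2Mp_L .$$

The supremum bounds the $L^1(\mathbb P^N_\theta)$-distance between $U_N\wedge M$ and the likelihood ratio, defined as the density of the absolutely continuous part. Let $L\to\infty$ and then $M\to\infty$. It follows that the likelihood ratio equals $U_N+o_P(1)$. Since $\log U_N$ is tight, this is the asserted expansion.

The lower bound is now the Hájek–Le Cam local asymptotic minimax theorem [IH, §II.12]. By Le Cam's third lemma, $\delta^{-1}(\hat\theta^*-\theta-h_N\delta)\Rightarrow\mathcal N(0,V)$ under $\theta+h_N\delta$, for every convergent sequence $h_N$. So the risk of $\hat\theta^*$ converges uniformly on $|h|\le c$, and it attains the bound. ∎

## 6. Proof of Theorem 3

We may assume $\eta\le\mu$. Otherwise we replace $\eta$ by $\mu$, and the resulting bound is already $o_P(\delta)$. In particular, $\eta<2\nu$. Put
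$$b=s-\eta-r\ge0,\qquad q=r-1+\eta,\qquad Y=X-Z .$$
Write $\xi_N\prec\lambda^c$ if $\xi_N=O_P(\lambda^{c+\varepsilon})$ for every $\varepsilon>0$.

**Regularity.** If $X$ is continuous in $H^p$ with $r\le p<s$, then $\mathcal I_\theta F(X)$ is continuous in $H^{p'}$ for all $p'<p+\eta$, by (3). Iterating this and using the assumption on $X_0$, we find
$$\|X\|_p<\infty\quad(p<s),\qquad \|Y\|_{2,p}<\infty\quad(p<s+\eta).$$
So Lemma 6 applies, and

$$\|QX\|+\|QZ\|\prec\lambda^{-\eta-b},\qquad \|QY\|_{2,r}\prec\lambda^{-2\eta-b}. \tag{15}$$

Define $B(v,w)=\lambda^{-2\nu}\int_0^T\langle A^{1+2\alpha}Pv_t,w_t\rangle\,dt$. For $p\le s+\eta$,

$$|B(v,w)|\le\lambda^{s-p+b}\|v\|_{2,p}\|w\|_{2,q}, \tag{16}$$

because $1+2\alpha-p-q=2\nu+s-p+b>0$. As linear forms on $L^2(0,T;H^q)$, we therefore have

$$\|B(X,\cdot)\|+\|B(Z,\cdot)\|\prec\lambda^b,\qquad \|B(Y,\cdot)\|\prec\lambda^{b-\eta}. \tag{17}$$

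By Lemma 6, it suffices to bound $B(X,F(X)-F(PX))$. We may do so on the event $\{\|X\|<L\}$, for fixed $L$.

**Proof of (a).** Let $u$ be the Galerkin solution,
$$u=PS_\theta X_0+PZ+\mathcal I_\theta PF_L(u).$$
It is a function of $X_0$ and $PW$. The path $PX$ solves the same equation with the extra term $\mathcal I_\theta P(F_L(X)-F_L(PX))$. So Lemma 5 gives $\|PX-u\|\le C\|QX\|$.

Let $G_t=DF_L(t,u_t)$. These operators are uniformly bounded from $H^r$ to $H^q$. By Taylor's formula,
$$\|F(X)-F(PX)-GQX\|_q\le C\|QX\|^2.$$
By (15) and (17), this remainder contributes $\prec\lambda^{-2\eta-b}$. It remains to bound

$$B(X,GQX)=B(Z,GQZ)+B(Y,GQY)+B(Z,GQY)+B(Y,GQZ). \tag{18}$$

The form $B(Z,\cdot)$ depends only on $PZ$. So, given $X_0$ and $PW$, the first term is a centred linear functional of $QZ$. By (5) and (17), its conditional standard deviation is
$$\prec\lambda^b\,\lambda^{-\mu-\eta-b}=\lambda^{-\mu-\eta}.$$
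Thus the first term is $o_P(\delta)$. By (15) and (17), the second term is $\prec\lambda^{-3\eta}$, and the last two are $\prec\lambda^{-2\eta}$. This proves (a).

**Proof of (b).** Since $b>0$, we only need to gain a power of $\lambda$ in the last two terms of (18).

Let $K=\lambda^{1/d}$, and let $X^\flat$ be the part of $X$ with frequencies of modulus at most $K^{1/2}$. Then $\|X^\flat\|<L$ and $\|u-X^\flat\|\prec\lambda^{-\eta/2}$. Replacing $G$ by $DF(X^\flat)$ therefore changes the two terms by $\prec\lambda^{-5\eta/2}$.

Because $f$ is a polynomial, the operator $DF(X^\flat)=\mathcal D(f'(X^\flat)\,\cdot\,)$ shifts frequencies by at most $CK^{1/2}$. The range of $P$ has frequencies of modulus at most $K$, and the range of $Q$ has frequencies of modulus at least $K$. So in both terms we may replace $Z$ by its part $Z^{\rm sh}$ in the shell $\big||\xi|-K\big|\le CK^{1/2}$.

This shell contains $O(K^{n-1/2})$ modes, and $\lambda^{1/\beta}=K^n$. Hence, for every $p$,
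$$\mathbb E\|Z^{\rm sh}\|_{2,p}^2\le CK^{n-1/2}\lambda^{2p-2\gamma-1}=CK^{-1/2}\lambda^{2(p-s)}.$$
Together with (15)–(17), this shows that both terms are $\prec K^{-1/4}\lambda^{-2\eta}$. This proves (b). ∎

## 7. Proof of Proposition 4

The nonlinearity will read $\theta$ from the high modes and round it in the low modes.

Let $c_k$ be the largest number $2^{-j}$, with $j\ge0$ an integer, that does not exceed $\lambda_k^{-\eta}$. Put $[\vartheta]_k=c_k\lfloor\vartheta/c_k\rfloor$. For $u=\sum u_ke_k$, define
$$\Theta(u)=\lim_{n\to\infty}\Big(\frac2n\sum_{k\le n}\lambda_k^{1+2\gamma}u_k^2\Big)^{-1}$$
if the limit exists in $(0,\infty)$, and $\Theta(u)=0$ otherwise. Set
$$F(u)=\sum_k\big(\Theta(u)-[\Theta(u)]_k\big)\lambda_ku_ke_k .$$
Then $F$ is measurable and $|F(u)|_{p-1+\eta}\le|u|_p$. This is condition $(S'_\rho)$ of [PS], for every $\rho$, with $\epsilon_\rho=\eta$.

*Existence.* Let $X$ have the independent modes
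$$dx_k=-[\theta]_k\lambda_kx_k\,dt+\lambda_k^{-\gamma}dW_k,\qquad x_k(0)=0. \tag{19}$$
Since $[\theta]_k\to\theta$, this process is continuous in $H^p$ for all $p<s$, just as $Z$ is. By the strong law of large numbers, $\Theta(X_t)=\theta$ almost surely for each $t>0$. So $X$ solves (1).

*Uniqueness.* Let $X$ be any solution in $L^2(0,T;H^{1/2})$. The operator $\mathcal I_\theta$ maps $L^2(0,T;H^{p-1})$ into $L^2(0,T;H^p)$. Iterating the growth bound therefore gives $X-Z\in L^2(0,T;H^s)$.

Since $\lambda_k^{1+2\gamma-2s}=\lambda_k^{1/\beta}\le Ck$, every $v\in H^s$ satisfies $n^{-1}\sum_{k\le n}\lambda_k^{1+2\gamma}v_k^2\to0$. Hence $\Theta(X_t)=\Theta(Z_t)=\theta$ for almost every $t$, and $X$ solves (19). Thus Assumption 2 of [PS] holds for all $\rho<\rho^*$ close enough to $\rho^*$.

*Lower bound.* For $k\le N$, the number $[\theta]_k$ is a function of $[\theta]_N$. So the law of $PX$ is constant for $\theta$ in each dyadic interval of length $c_N$. Fubini's theorem on each such interval gives, for every estimator $T_N$,
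$$\int_1^2\mathbb P_\theta\big(|T_N-\theta|\le c_N/4\big)\,d\theta\le\frac12 .$$
Since $c_N$ is of order $N^{-\beta\eta}$, the convergence in the statement would force this integral to tend to $1$. This is a contradiction. ∎
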